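\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\bar{k}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Jacobian graphs and their simple eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A jacobian graph is the sum graph of a curve in a two-dimensional generalized Jacobian over a finite field. Forey, Fres\'an, Kowalski and Wigderson, who introduced these graphs, expect that very few of their eigenvalues are multiple. We prove this for almost all numbers of vertices: for $n$ in a set of density one, every jacobian graph on $n$ vertices has $n-o(n)$ simple eigenvalues.

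This follows from a rigidity theorem for curves of genus 2 over large finite fields of characteristic at least 5. A character of the class group with bounded kernel is determined, up to automorphisms of the curve, by the absolute value of its sum over the rational points.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $C$ be a smooth projective curve over $\F_q$, either of genus 2 with trivial modulus $\mathfrak m$ or of genus 1 with a modulus $\mathfrak m$ of degree 2. Then the generalized Jacobian $J_{\mathfrak m}$ is a surface, and a divisor of degree 1 embeds $C\setminus\mathfrak m$ into it. The associated \emph{jacobian graph} has vertex set $J_{\mathfrak m}(\F_q)$, and two vertices are adjacent if their sum lies on the curve. Forey, Fres\'an, Kowalski and Wigderson \cite{FFKW} show that these graphs contain no $K_{2,3}$, while in many families their spectra obey the semicircle law, like those of random graphs.

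Dense random graphs also have simple spectrum \cite{TV}. In \cite[Remark 1.4 (4)]{FFKW} it is expected, with experimental support, that very few eigenvalues of a jacobian graph are multiple. A limit law cannot decide this, since it does not change when every eigenvalue is repeated. Our first result confirms the expectation for almost all numbers of vertices.

\begin{theorem}\label{main}
There is a set $\mathcal N$ of positive integers of natural density $1$ such that, as $n\to\infty$ in $\mathcal N$, every jacobian graph on $n$ vertices has $n-o(n)$ simple eigenvalues.
\end{theorem}

Jacobian graphs on $n$ vertices exist for all $n$ outside a set of density $0$, see \cite[Proposition 3.2]{FFKW}.

The eigenvalues are character sums. Let $C$ have genus 2, let $G=\Pic^0(C)$ and $n=|G|$. For a character $\chi$ of $G$ set
\[
\lambda(\chi)=\Big|\sum_{x\in C(\F_q)}\chi(x-\delta)\Big| ,
\]
which is independent of the divisor $\delta$ of degree 1. Each pair $\{\chi,\bar\chi\}$ of non-real characters contributes the two adjacency eigenvalues $\pm\lambda(\chi)$, and each real character contributes one eigenvalue (see \cite[Proposition 2.1]{FFKW}). Let $\Aut(C)$ be the group of automorphisms of the scheme $C$, which may act non-trivially on $\F_q$. It contains the hyperelliptic involution $\iota$, acting on $G$ by $-1$. Clearly $\lambda(\chi\circ\alpha)=\lambda(\chi)$ for $\alpha\in\Aut(C)$. Our second result is a converse.

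\begin{theorem}\label{rigid}
For every $K\ge1$ there is $q_0(K)$ with the following property. Let $C$ be a curve of genus $2$ over a field $\F_q$ of characteristic at least $5$, with $q\ge q_0(K)$. Let $\chi,\chi'$ be characters of $G$ whose kernels have order at most $K$. Then $\lambda(\chi)\ne0$, and
\[
\lambda(\chi)=\lambda(\chi')\quad\Longleftrightarrow\quad \chi'=\chi\circ\alpha\ \text{ for some }\alpha\in\Aut(C).
\]
\end{theorem}

\begin{corollary}\label{field}
In this situation suppose that $\Aut(C)=\{1,\iota\}$. If $\chi$ has order $d$, then $\lambda(\chi)^2$ generates the maximal real subfield of $\Q(\zeta_d)$. If $n$ is prime, then all eigenvalues of the jacobian graph are simple.
\end{corollary}

The analogous distinctness problem for Kloosterman sums was studied by Fisher \cite{Fi} and Wan \cite{Wa}. Closer in method are the reconstruction theorems of Bogomolov--Korotiaev--Tschinkel \cite{BKT} and Zilber \cite{Zi}, their application to $L$-functions by Booher--Voloch \cite{BV}, and their extension to generalized Jacobians by Castle--Dan-Cohen--Hasson \cite{CDH}. These use the points of the Jacobian over all finite extensions of the ground field. We have only the rational points, and know their relations only modulo a small subgroup. The idea of recognizing a tangency by a missing intersection point, and of recovering a field from slopes, goes back to Rabinovich \cite{Ra} and Zilber. Over a finite field an intersection point can also be missing because it is not rational. Our main step is a parity argument which separates these two causes.

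Some restriction on $n$ in Theorem \ref{main} is necessary. If $q=p^2$ and $C$ is defined over $\F_p$, then Frobenius makes all but $O(\sqrt n)$ eigenvalues multiple. It is possible that automorphisms account for almost all multiplicities in every large jacobian graph, but we do not prove this. Groups far from cyclic, genus 1, and characteristics 2 and 3 are not covered.

\subsection{Leitfaden}

\textbf{Section \ref{sec:curves}} collects facts on divisors of degree 2 and 3. They give an estimate for character sums on certain iterated double covers of $C\times C$.

\textbf{Section \ref{sec:count}} shows that counting rational solutions of linear equivalences, modulo a small subgroup of $G$, detects whether four points have harmonic images under the canonical map. The system
\[
x_1+x_2+x_3=v_1+v_2+v_3,\qquad x_1-x_2+x_4=v_1-v_2+v_4
\]
has a multiple solution at $x=v$ exactly in the harmonic case. We perturb it by many terms which vanish to second order at $v$. This makes the Galois group of the remaining solutions contain a product of alternating groups. The largest number of rational solutions which occurs frequently is then odd in the harmonic case and even otherwise (Theorem \ref{parity}). The Galois group is computed from irreducibility of incidence varieties, as in \cite{Ha}.

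\textbf{Section \ref{sec:equal}} starts from an equality $\lambda(\chi)=\lambda(\chi')$ and matches almost all terms of the two sums. By Section \ref{sec:count} the matching preserves almost all harmonic quadruples. An approximate form of von Staudt's theorem shows that it comes from an automorphism of $C$.

\subsection{Notations and Conventions}

Until Subsection \ref{sub:spectrum}, $k=\F_q$ has characteristic at least 5, and $C$ is a smooth projective geometrically connected curve of genus 2 over $k$. We write $J$ for its Jacobian, $G=J(k)$, $S=C(k)$ and $\kappa$ for the canonical class. Equations between divisors are equations in the Picard group; thus $x+\iota x=\kappa$.

The tangent line of $C\subset\Pic^1$ at $x$ is a line $\ell(x)\subset\Lie J$. The map $\ell:C\to\PP^1$ is the canonical double cover. A quadruple of points of $\PP^1$ is \emph{harmonic} if the points are distinct and have cross-ratio $-1$. A quadruple in $C$ is harmonic if its image under $\ell$ is.

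A point with values in an extension of $\kb$ is \emph{constant} if it is defined over $\kb$. The letter $F$ denotes a variable finite extension of $k$, with $Q$ elements. Implied constants in estimates involving $q$ depend only on $K$.

\section{Curves of Genus Two}\label{sec:curves}

\subsection{Divisor Classes}

In this subsection we work over an algebraically closed extension of $k$. Let $C_2=\{2w\mid w\in C\}\subset\Pic^2$ and $C_3=\{3w\mid w\in C\}\subset\Pic^3$, and let $\theta$ be the numerical class of $C$. Part (a) of the next lemma is the Sidon property on which \cite{FFKW} is based.

\begin{lemma}\label{sidon}
{\rm(a)} For $g\in J\setminus\{0\}$ the equation $x-y=g$ has at most two solutions $(x,y)\in C^2$.

{\rm(b)} The curves $C_2$ and $C_3$ have classes $4\theta$ and $9\theta$. No non-zero translation preserves $C$ or $C_2$.
\end{lemma}

\begin{proof}
A class of degree 2 other than $\kappa$ contains exactly one effective divisor. Applied to $x+\iota y=g+\kappa$ this gives (a). Multiplication by 2 or 3 is \'etale, and by (a) it is generically injective on $C$. This gives the classes. By (a) no non-zero translation preserves $C$. If $C_2+e=C_2$, then $2(w'-w)=e$ has infinitely many solutions, so $e=0$ by (a).
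\end{proof}

\begin{definition}
A class $L\in\Pic^3$ is \emph{simple} if it lies neither in $\kappa+C$ nor in $C_3$. For such a class let
\[
\Gamma_L=\{(w,a,b)\in C^3\mid w+a+b=L\}.
\]
\end{definition}

\begin{lemma}\label{gamma}
For $L$ simple, $\Gamma_L$ is a smooth connected curve. Each of its three projections to $C$ is a double cover, branched at the eight points $w$ with $L-w\in C_2$. The map $(a,b):\Gamma_L\to C^2$ is surjective on fundamental groups.
\end{lemma}

\begin{proof}
The pencil $|L|$ defines a map $C\to\PP^1$ of degree 3 with eight simple ramification points, necessarily in distinct fibres. Its Galois closure is $\Gamma_L$, which gives the first two assertions. As a curve in $C^2$, $\Gamma_L$ is the preimage of the ample curve $L-C\subset\Pic^2$. Every connected finite \'etale cover of $C^2$ maps onto $\Pic^2$, so the preimage of $L-C$ in it is connected.
\end{proof}

For $e\in J$ define curves in $C^2$ by
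\[
B_e=\{(a,b)\mid a+b+e\in C_2\},\qquad B'_e=\{(a,b)\mid a+\iota b+e\in C_2\}.
\]

\begin{lemma}\label{branch}
A common component of $B_e$ and $B_{e'}$ with $e\ne e'$, of $B'_e$ and $B'_{e'}$ with $e\neq e'$, or of any $B_e$ and $B'_{e'}$, is one of the curves $b=a$ and $b=\iota a$.
\end{lemma}

\begin{proof}
Distinct translates of $C_2$ meet in a finite set, and $(a,b)\mapsto a+b$ contracts only the curve $b=\iota a$. This settles the first two cases.

In the third case a further common component gives a smooth projective curve $Y$ with maps $a,b,w,w':Y\to C$, where $w,w'$ are not constant, such that $a+b+e=2w$ and $a+\iota b+e'=2w'$. Hence $a-w-w'$ and $b-w+w'$ are constant. The degree of a map $f:Y\to C$ is $\frac12\deg f^*\theta$, which is a quadratic form on maps $Y\to J$ modulo constants. Therefore
\begin{equation}\label{parallelogram}
\deg a+\deg b=2\deg w+2\deg w'.
\end{equation}
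The class $\iota a+w+w'$ is constant. If its pencil has a base point, then one of the three maps is constant, so $\deg a=0$. Otherwise the three maps have the same composite with the pencil, hence the same degree. In both cases $\deg a\le\deg w$. Using $\iota b+w+\iota w'$ we get $\deg b\le \deg w$. This contradicts (\ref{parallelogram}).
\end{proof}

\subsection{Character Sums}

We extend characters of $J(F)$ to characters of finite order of $\Pic(C_F)$. By geometric class field theory these are lisse sheaves of rank one on $C_F$, and such a sheaf is geometrically trivial exactly when the character is trivial on $J(F)$ (see \cite[Chapter VI]{Se}). We use Weil's bound: on a smooth projective geometrically connected curve of genus $g$ over $F$, the Frobenius traces of a geometrically non-trivial lisse sheaf of rank one and finite order have a sum of absolute value at most $(2g-2)\sqrt Q$.

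\begin{definition}
Let $E,E'$ be finite subsets of $J(F)\setminus\{0\}$. Then $\Sigma(E,E')$ denotes the variety of families $\big(a,b,(a_e,b_e)_{e\in E},(c_e,d_e)_{e\in E'}\big)$ of points of $C$ with
\[
a_e+b_e=a+b+e\ne\kappa,\qquad c_e+d_e=a+\iota b+e\neq\kappa .
\]
\end{definition}

\begin{proposition}\label{sums}
The variety $\Sigma=\Sigma(E,E')$ has $Q^2+O(Q^{3/2})$ points over $F$. For characters $\psi,\alpha_e,\beta_e,\gamma_e,\delta_e$ of $J(F)$ let
\[
\Lambda=\psi(b)\prod_{e\in E}\alpha_e(a_e)\beta_e(b_e)\prod_{e\in E'}\gamma_e(c_e)\delta_e(d_e).
\]
The sum of $\Lambda$ over $\Sigma(F)$ is $O(Q^{3/2})$ in each of the following cases:

{\rm(i)} $\alpha_e\ne\beta_e$ or $\gamma_e\neq\delta_e$ for some $e$;

{\rm(ii)} $\Lambda=\psi(b)$ with $\psi\ne1$.

\noindent The constants depend only on $|E|$ and $|E'|$.
\end{proposition}

\begin{proof}
Fix $a\in C(F)$. Each $a$ contributes $O(Q)$, so we may discard boundedly many values. By Lemma \ref{sidon} (b) we may thus assume that all classes $a+\kappa+e$ are simple. The fibre of $\Sigma$ over $a$ is then the fibre product, over the curve with coordinate $b$, of the double covers $\Gamma_{a+\kappa+e}$. Here $w=\iota b$ for $e\in E$ and $w=b$ for $e\in E'$.

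The branch points of these covers are cut out by the curves $B_e$ and $B'_e$, whose intersection numbers are bounded. By Lemma \ref{branch} we may assume that two covers share no branch point except $a$ and $\iota a$. So each has a branch point at which the others are unramified. It follows that the normalized fibre product $Y$ is geometrically connected and of bounded genus. Moreover, the involution of $Y$ belonging to each double cover has a fixed point. Hence the maps from $Y$ to $C$ and to each $\Gamma_{a+\kappa+e}$ have no \'etale subcovers, and are surjective on geometric fundamental groups.

This gives the point count and case (ii), by Weil's bound. In case (i) it suffices to see that $\Lambda$ is geometrically non-trivial on $Y$. Suppose the contrary, and divide $\Lambda$ by its pull-back under the involution exchanging $a_e$ and $b_e$. With $\rho=\alpha_e/\beta_e$ we find that $\rho(a_e)\bar\rho(b_e)$ is geometrically trivial on $Y$, hence on $\Gamma_{a+\kappa+e}$, hence on $C^2$ by Lemma \ref{gamma}. So $\alpha_e=\beta_e$. In the same way $\gamma_e=\delta_e$.
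\end{proof}

\section{Counting Solutions of Linear Equivalences}\label{sec:count}

In this section $T\subset G$ is a subgroup of order at most $K$. We write $x\equiv y$ if $x-y\in T$.

\subsection{The Test System}

Let $m=100$. Fix a map $j\mapsto i(j)$ from $\{1,\dots,m\}$ to $\{1,2,3,4\}$ which takes each value 25 times. A point of $C^{4m+4}$ is written
\[
\xi=\big(x;\,(a'_j,b'_j,c'_j,d'_j)_{1\le j\le m}\big),
\]
and $x=(x_1,\dots,x_4)$ is called its \emph{head}. Let $\Psi$ be the map from $C^{4m+4}$ to a torsor under $J^{2m+2}$ whose components are
\begin{gather*}
x_1+x_2+x_3,\qquad x_{i(j)}+a'_j+b'_j,\qquad x_{i(j)}+c'_j+d'_j,\\
x_1-x_2+x_4+\sum_j(a'_j-c'_j).
\end{gather*}

\begin{definition}
For $v\in S^4$ and a \emph{parameter} $\Delta=(a_j,b_j)_j\in C^{2m}$ set
\[
\xi_0=\big(v;\,(a_j,b_j,a_j,\iota b_j)_j\big).
\]
A \emph{solution of type} $\tau\in T^{2m+2}$ is a point $\xi$ with $\Psi(\xi)=\Psi(\xi_0)+\tau$. We call $\xi_0$ the \emph{marked} solution. For $\Delta\in S^{2m}$ let $\nu_T(v,\Delta)$ be the number of $k$-rational solutions of all types.
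\end{definition}

Write $\tau=(t,(t_j,t'_j)_j,t_\infty)$. The head of a solution lies on
\[
W_t=\{x\in C^4\mid x_1+x_2+x_3=v_1+v_2+v_3+t\},
\]
and the remaining equations are
\begin{align}
a'_j+b'_j&=a_j+b_j+e_j, & e_j&=v_{i(j)}-x_{i(j)}+t_j,\label{eqa}\\
c'_j+d'_j&=a_j+\iota b_j+e'_j, & e'_j&=v_{i(j)}-x_{i(j)}+t'_j,\label{eqc}\\
\textstyle\sum_j(a'_j-c'_j)&=g, & g&=(v_1-v_2+v_4)-(x_1-x_2+x_4)+t_\infty.\label{eqs}
\end{align}

\begin{definition}\label{adm}
A quadruple $v\in S^4$ is \emph{$T$-admissible} if

(A1) the lines $\ell(v_i)$ are distinct;

(A2) $v_1+v_2+v_3+t$ is simple for every $t\in T$;

(A3) for each $i$, the only point $x\in C(\kb)$ with $x\equiv v_i$ is $v_i$.
\end{definition}

By (A2) and Lemma \ref{gamma}, each $W_t$ is a geometrically irreducible surface on which no $x_i$ is constant.

\begin{theorem}\label{parity}
There is $\eps>0$, depending only on $K$, such that the following holds when $q$ is large in terms of $K$. For each $T$-admissible $v$ there is an integer $\mu_T(v)$ with these properties:

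{\rm(a)} $\nu_T(v,\Delta)=\mu_T(v)$ for at least $\eps q^{2m}$ parameters $\Delta\in S^{2m}$, while $\nu_T(v,\Delta)>\mu_T(v)$ for only $O(q^{2m-1})$ of them.

{\rm(b)} $\mu_T(v)$ is odd if and only if $v$ is harmonic.

\noindent Moreover:

{\rm(c)} If $Z\subset S$ contains no $v_i$, then only $O\big((|Z|+1)q^{2m-1}\big)$ parameters admit a rational solution with a coordinate in $Z$.
\end{theorem}

We deduce this from a geometric statement. Let $v$ be $T$-admissible, and let $\eta$ be a geometric generic point of $C^{2m}_{\kb}$. Denote by $\Omega_\tau$ the set of unmarked solutions of type $\tau$ for the parameter $\eta$, and by $\Omega$ the union of these sets. Let $H\subset\prod_\tau\Sym(\Omega_\tau)$ be the image of the absolute Galois group of $\kb(C^{2m})$.

\begin{proposition}\label{generic}
For the parameter $\eta$ the following hold.

{\rm(a)} The scheme of solutions is finite of even length.

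{\rm(b)} The marked solution has multiplicity $2$ if $v$ is harmonic and $1$ otherwise. All other solutions have multiplicity $1$.

{\rm(c)} Each $\Omega_\tau$ has at least $14$ elements, and $H\supset\prod_\tau\Alt(\Omega_\tau)$.

{\rm(d)} No coordinate of an unmarked solution is constant.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{parity}]
Over a dense open subset $U\subset C^{2m}$ defined over $k$, the reduced scheme of solutions is the disjoint union of the marked section and a finite \'etale cover with geometric fibre $\Omega$. The data $(C,T,v)$ vary in a family of finite type over $\Z[1/6]$ which depends only on $K$. By noetherian induction, $U$, this cover and its Galois closure may be taken from finitely many families of finite type. So the constants in the Lang--Weil estimate \cite{LW} and in Chebotarev's theorem depend only on $K$. In particular $O(q^{2m-1})$ rational parameters lie outside $U$. Assertion (c) now follows from Proposition \ref{generic} (d).

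For $\Delta\in U(k)$, the number $\nu_T(v,\Delta)-1$ counts the fixed points of Frobenius on $\Omega$. The Frobenius elements lie in one coset of $H$ in the arithmetic monodromy group. By Chebotarev's theorem each conjugacy class in this coset occurs for a proportion at least $1/|H|-O(q^{-1/2})$ of the parameters. Let $\mu_T(v)-1$ be the largest number of fixed points of an element of the coset. Then (a) holds.

The coset preserves each $\Omega_\tau$, because the types are $k$-rational. By Proposition \ref{generic} (c) it is a union of cosets of $\prod\Alt(\Omega_\tau)$. In such a coset with exactly $h$ odd components, the largest number of fixed points is $|\Omega|-2h$. Hence $\mu_T(v)\equiv 1+|\Omega|\pmod 2$. By Proposition \ref{generic} (a) and (b), $1+|\Omega|$ is odd exactly when $v$ is harmonic.
\end{proof}

The rest of this section proves Proposition \ref{generic}.

\subsection{The Degree and the Marked Solution}

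\begin{lemma}\label{degree}
The degree of $\Psi$ is even and at least $16$.
\end{lemma}

\begin{proof}
The map $\Psi$ is given by an integer matrix $A$ with $2m+2$ rows and $4m+4$ columns. Take a symplectic basis $u_1,u_1',u_2,u_2'$ of the first $l$-adic cohomology of $C$, with $l\nmid q$. The class of a point of $J$ is $u_1u_1'u_2u_2'$. On $C$ both $u_1u_1'$ and $u_2u_2'$ are the class of a point, and the products of all other pairs vanish. Pulling back the class of a point of $J^{2m+2}$ therefore gives
\[
\deg\Psi=\sum_I\det(A_I)^2\det(A_{I^c})^2 ,
\]
where $I$ runs over the sets of $2m+2$ columns. Complementary sets contribute equally, so the sum is even. The sets $\{x_1,x_2,b'_j,d'_j\}_j$ and $\{x_1,x_2,a'_j,c'_j\}_j$ have determinant $\pm2$, and their complements have determinant $\pm1$. These four sets contribute 16.
\end{proof}

\begin{lemma}\label{marked}
For the parameter $\eta$, the marked solution has multiplicity $2$ if $v$ is harmonic and $1$ otherwise.
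\end{lemma}

\begin{proof}
Over $\kb$ write $C$ as $y^2=f(X)$ with all $X(v_i)$ finite, and use the forms $dX/y$ and $X\,dX/y$ as coordinates on $\Lie J$. At a finite point $w$ take a local parameter $s$ which is a primitive of $dX/y$ modulo $s^3$. Up to terms of order 3, the formal logarithm of $w(s)-w$ is
\[
s\,(1,X(w))+\tfrac12s^2\,(0,y(w)).
\]
Let $s_i$ be such a parameter for $x_i$ at $v_i$. Fix $j$, let $i=i(j)$, and abbreviate $X_i=X(v_i)$, $X_a=X(a_j)$, $X_b=X(b_j)$. Since $X_a\neq X_b$, equation (\ref{eqa}) determines the parameters of $a'_j$ and $b'_j$ as power series $\alpha_1s_i+\alpha_2s_i^2+\cdots$ and $\beta_1s_i+\cdots$, where
\begin{gather*}
\alpha_1=-\frac{X_i-X_b}{X_a-X_b},\qquad \beta_1=\frac{X_i-X_a}{X_a-X_b},\\
(X_a-X_b)\,\alpha_2=-\tfrac12\big(y(v_i)+y(a_j)\alpha_1^2+y(b_j)\beta_1^2\big).
\end{gather*}
Equation (\ref{eqc}) gives the same formulas with $y(b_j)$ replaced by $-y(b_j)$. Up to terms of order 3, the logarithm of $a'_j-c'_j$ is thus
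\begin{equation}\label{second}
-\,y(b_j)\,\frac{(X_i-X_a)^2}{(X_a-X_b)^3}\;s_i^2\;(1,X_a).
\end{equation}

There is no linear term. So the tangent space of the scheme of solutions consists of the vectors $z_i\in\ell(v_i)$ with $z_1+z_2+z_3=0$ and $z_1-z_2+z_4=0$. By (A1) it is non-zero exactly when $v$ is harmonic. In that case it is a line on which no $z_i$ vanishes identically.

Suppose that $v$ is harmonic. Solving the equation of $W_0$ leaves the variables $s_1,s_4$ and equation (\ref{eqs}), whose linear part has image $\ell(v_4)$. The multiplicity is 2 if the quadratic part, taken modulo $\ell(v_4)$, is non-zero on the tangent line. The term (\ref{second}) for $j=1$ has this property. It changes sign when $b_1$ is replaced by $\iota b_1$, and no other term involves $b_1$. Hence the total is non-zero at $\eta$.
\end{proof}

\subsection{Solutions with Prescribed Heads}

Let $1\le r\le6$. Fix types $\tau^1,\dots,\tau^r$ and points $x^s\in W_{t^s}(F)$. Let $M$ be the number of $F$-rational tuples $(\Delta,\xi^1,\dots,\xi^r)$ in which $\xi^s$ is a solution for $\Delta$ of type $\tau^s$ with head $x^s$, and in which none of the classes (\ref{eqa}), (\ref{eqc}) equals $\kappa$. We say that an index $i$ \emph{separates} if $v_i,x_i^1,\dots,x_i^r$ are pairwise incongruent modulo $T$.

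\begin{lemma}\label{mixing}
The following estimates hold uniformly in $F$ and in the heads.

{\rm(a)} If some index separates, then $M=O(Q^{2m-2r})$. If moreover $r=1$ and one pair $(a_j,b_j)$ is prescribed, the number is $O(Q^{2m-4})$.

{\rm(b)} If all four indices separate, then $M=Q^{2m-2r}\big(1+O(Q^{-1/2})\big)$.

{\rm(c)} If $r=2$, $x^1=x^2$ and $x_i^1\not\equiv v_i$ for all $i$, then the number of tuples with $\xi^1\ne\xi^2$ is $O(Q^{2m-5/2})$.
\end{lemma}

\begin{proof}
For each $j$, equations (\ref{eqa}) and (\ref{eqc}) for the $r$ solutions define a variety $\Sigma_j$. It is quasi-finite of bounded degree over the surface with coordinates $(a_j,b_j)$. Detecting equations (\ref{eqs}) by characters gives
\begin{equation}\label{fourier}
M=|J(F)|^{-r}\sum_{\chi_1,\dots,\chi_r}\ \prod_{s}\bar\chi_s(g^s)\prod_{j}S_j,\qquad S_j=\sum_{\Sigma_j(F)}\prod_s\chi_s(a_j^{\prime s}-c_j^{\prime s}).
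\end{equation}
Always $S_j=O(Q^2)$. If $i(j)$ separates, then $e_j^1,\dots,e_j^r$ are distinct and non-zero, and the same holds for the $e_j^{\prime s}$. So Proposition \ref{sums} applies to $\Sigma_j$. It gives $S_j=Q^2+O(Q^{3/2})$ if all $\chi_s$ are trivial, and $S_j=O(Q^{3/2})$ otherwise. A separating index accounts for 25 values of $j$. Hence the non-trivial characters contribute $O(Q^{2m-25/2})$ to (\ref{fourier}), and $25/2\ge 2r+1/2$. This proves (b) and the first part of (a). Prescribing $(a_j,b_j)$ replaces one factor $S_j$ by $O(1)$, which gives the second part.

In (c), the pairs $(a'_j,b'_j)$ of the two solutions are equal, or are exchanged, or belong to distinct elements $e_j^1\ne e_j^2$. The same alternatives hold for $(c'_j,d'_j)$. Fix one of the finitely many patterns. For at least one index $j_0$ it is not ``equal'' on both sides. The number of tuples with this pattern is given by (\ref{fourier}), where now each $\Sigma_j$ is some $\Sigma(E,E')$ with $|E|,|E'|\le2$.

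Suppose that $\chi_1\chi_2\ne1$. Then every $S_j$ is $O(Q^{3/2})$. Indeed case (i) of Proposition \ref{sums} applies, unless $\chi_1=\chi_2$ and both pairs are exchanged. In that event the summand is a constant times $\chi_1^2(b_j)$, and case (ii) applies. Next suppose that $\chi_2=\bar\chi_1$ and $\chi_1^2\ne1$. Then case (i) applies to $S_{j_0}$. At most 16 pairs of characters remain. The total is
\[
O\Big(Q^{-4}\big(Q^4\,Q^{3m/2}+Q^2\,Q^{2m-1/2}+Q^{2m}\big)\Big)=O(Q^{2m-5/2}).\qedhere
\]
\end{proof}

\subsection{The Generic Fibre}

A variety with $O(Q^d)$ points over all finite extensions of its field of definition has dimension at most $d$. We use Lemma \ref{mixing} in this form. For the parameter $\eta$ none of the classes (\ref{eqa}), (\ref{eqc}) equals $\kappa$, since otherwise a generic point of $\Pic^2$ would lie on a constant translate of $C$. Transcendence degrees are taken over $\kb$.

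\begin{lemma}\label{one}
Let $\xi$ be an unmarked solution for $\eta$, with values in any extension field. Then $\xi$ is algebraic over $\kb(\eta)$, its head is a generic point of $W_t$, and none of its coordinates is constant.
\end{lemma}

\begin{proof}
Suppose first that $x_i\equiv v_i$ for all $i$. Then $x=v$ by (A3). The $j$-th term on the left of (\ref{eqs}) is algebraic over $\kb(a_j,b_j)$. These fields are algebraically independent and the sum is constant, so each $a'_j-c'_j$ is constant. The point $a'_j$ is not constant, because $a_j'+b_j'$ is generic in $\Pic^2$. By Lemma \ref{sidon} (a) we get $a'_j=c'_j$. Then $b'_j-d'_j=b_j-\iota b_j+t_j-t'_j\neq0$, so $b'_j$ is algebraic over $\kb(b_j)$. The same then holds for $a'_j-a_j=b_j-b'_j+t_j$. Since $a_j$ is not algebraic over $\kb(b_j)$, Lemma \ref{sidon} (a) forces $a'_j=a_j$. Finally $b'_j\equiv b_j$ and $d'_j\equiv\iota b_j$, and these are equalities because $b_j$ is not constant. So $\xi$ is marked, contrary to assumption.

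Hence some index separates. Let $\rho\le2$ be the transcendence degree of the head. By Lemma \ref{mixing} (a) the transcendence degree of $(\eta,\xi)$ is at most $\rho+2m-2$. It is at least $2m$. So it equals $2m$, and $\rho=2$.

In the same way the second part of Lemma \ref{mixing} (a) shows that $(x,a_j,b_j)$ has transcendence degree 4. If one of $a'_j,b'_j,c'_j,d'_j$ were constant, then (\ref{eqa}) or (\ref{eqc}) would make $x_{i(j)}$ algebraic over $\kb(a_j,b_j)$, which is impossible.
\end{proof}

\begin{lemma}\label{transitive}
For $r\le6$, the group $H$ has at most one orbit on the $r$-tuples of distinct elements of $\Omega$ with given types $\tau^1,\dots,\tau^r$.
\end{lemma}

\begin{proof}
By Lemma \ref{sidon} (a), a non-constant point of $C$ is congruent modulo $T$ only to itself. Let $\xi^1\ne\xi^2$ be in $\Omega$. If their heads were equal, Lemmas \ref{one} and \ref{mixing} (c) would bound the transcendence degree of $(\eta,\xi^1,\xi^2)$ by $2+2m-5/2<2m$. So the heads differ in some index, and this index separates. By Lemma \ref{mixing} (a) the pair of heads has transcendence degree 4. Therefore all four indices separate.

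Consequently every $(\eta,\xi^1,\dots,\xi^r)$ as in the statement lies on the variety $V$ of tuples counted in Lemma \ref{mixing} (b), with variable heads. The product of the $W_{t^s}$ is geometrically irreducible of dimension $2r$. Thus
\[
|V(F)|=Q^{2m}\big(1+O(Q^{-1/2})\big)
\]
for all $F$. So $V_{\kb}$ has dimension $2m$, with exactly one component of this dimension. Distinct orbits of $H$ would give distinct such components.
\end{proof}

\begin{lemma}\label{reduced}
The map $\Psi$ is \'etale at every point of $\Omega$.
\end{lemma}

\begin{proof}
It suffices to find, for each type, some parameter and some solution $\xi$ with $x\neq v$ at which $\Psi$ is \'etale. Indeed the total scheme of solutions is then \'etale over $C^{2m}$ at this point. So the point is a specialization of an element of $\Omega_\tau$ at which $\Psi$ is \'etale, and $H$ is transitive on $\Omega_\tau$.

Over a large field $F$ choose $x\in W_t(F)$ with $\ell(x_2)\ne\ell(x_3)$ and $x_i\not\equiv v_i$ for all $i$. Choose $j_1,j_4$ with $i(j_1)=1$ and $i(j_4)=4$. For these two values of $j$ take a general point of a component of $B_{e_j}$ which dominates $C_2-e_j$. By Lemma \ref{branch} we obtain solutions of (\ref{eqa}), (\ref{eqc}) with
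\[
a'_j=b'_j,\qquad \ell(a'_j)\ne\ell(x_{i(j)}),\qquad \ell(c'_j)\ne\ell(d'_j),
\]
and we may arrange $\ell(a'_{j_1})\ne\ell(a'_{j_4})$. For the other $j$ require $\ell(a'_j)\ne\ell(b'_j)$ and $\ell(c'_j)\ne\ell(d'_j)$. This removes only $O(Q)$ points from $\Sigma_j$. The computation (\ref{fourier}) with these $m-2$ factors therefore shows that (\ref{eqs}) can be satisfied.

Consider a tangent vector at the resulting point which is killed by $d\Psi$. Equation (\ref{eqa}) for $j_1$ and $j_4$ shows that its components at $x_1$ and $x_4$ vanish. So do those at $x_2$ and $x_3$, by the equation of $W_t$. Then all components vanish, except possibly two opposite ones at $a'_j,b'_j$ for each of $j=j_1,j_4$. These vanish by (\ref{eqs}), since $\ell(a'_{j_1})\ne\ell(a'_{j_4})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Lemma \ref{one} gives (d) and the finiteness in (a). The map $\Psi$ is proper, between smooth varieties of the same dimension, so each of its finite fibres has length $\deg\Psi$. Now (a) follows from Lemma \ref{degree}, and (b) from Lemmas \ref{marked} and \ref{reduced}. We also get $|\Omega_\tau|\ge16-2$.

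By Lemma \ref{transitive}, $H$ is 6-transitive on each $\Omega_\tau$. A finite 6-transitive group is alternating or symmetric; this is a consequence of the classification of finite simple groups, see \cite{Cam}. So the commutator subgroup $H'$ is a subgroup of $\prod\Alt(\Omega_\tau)$ which maps onto each factor. A subgroup of a product of non-abelian simple groups is the whole product if it maps onto each product of two factors. Suppose that this fails for $\tau\neq\tau'$. By Goursat's lemma the image of $H'$ is then the graph of an isomorphism $\Alt(\Omega_\tau)\to\Alt(\Omega_{\tau'})$. This isomorphism is induced by a bijection, as the degrees exceed 6. Hence $H'$ has two orbits of different sizes on $\Omega_\tau\times\Omega_{\tau'}$. This is impossible, since $H'$ is normal in $H$, and $H$ is transitive on this set by Lemma \ref{transitive}.
\end{proof}

\section{Characters with Equal Sums}\label{sec:equal}

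Let $\chi,\chi'$ be characters of $G$ whose kernels $T,T'$ have order at most $K$. We fix $K$ and let $q\to\infty$. ``Almost all'' means all but a proportion $o(1)$, uniformly in the curve and the characters.

Extend $\chi$ to the group $\Pic(C)/\Z\kappa$ of order $2n$. Then $\chi(\iota x)=\bar\chi(x)$, so $\sum_{x\in S}\chi(x)$ is real. The two extensions give opposite sums, and we choose one for which the sum equals $\lambda(\chi)$. We extend $\chi'$ in the same way.

\subsection{Matching the Terms}

The next proof uses normalized traces of roots of unity, a classical tool for cyclotomic integers (cf.\ \cite{Cas}).

\begin{proposition}\label{matching}
For large $q$ we have $\lambda(\chi)\ne0$. If $\lambda(\chi)=\lambda(\chi')$, there are an $\iota$-stable subset $S_0\subset S$ with $|S\setminus S_0|\le q^{o(1)}$ and an injection $\sigma:S_0\to S$, commuting with $\iota$, such that $\chi'(\sigma x)=\chi(x)$.
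\end{proposition}

\begin{proof}
For a $2n$-th root of unity $\zeta$ let $w(\zeta)$ be the mean of its Galois conjugates. If $\zeta$ has order $d$, then $w(\zeta)=\mu(d)/\varphi(d)$, with the functions of M\"obius and Euler. Thus $|w(\zeta)|\le\frac12$ unless $\zeta=\pm1$. The sum $D=\sum_\zeta|w(\zeta)|$ is the number of squarefree divisors of $2n$, so $D=q^{o(1)}$. Put
\[
R(x)=\sum_{x'\in S\setminus\{x\}}\Big|w\Big(\frac{\chi(x')}{\chi(x)}\Big)\Big|,\qquad
R'(\zeta)=\sum_{y\ne y'\in S}\Big|w\Big(\frac{\chi'(y)}{\zeta}\Big)\,w\Big(\frac{\chi'(y')}{\zeta}\Big)\Big| .
\]
By Lemma \ref{sidon} (a), each root of unity equals $\chi(x')/\chi(x)$ for at most $2K$ pairs $x\ne x'$, and likewise for $\chi'$. Hence $\sum_xR(x)\le2KD$ and $\sum_\zeta R'(\zeta)\le2KD^2$. Let $S_0$ be the set of $x$ with $R(x)\le\frac1{10}$ and $R'(\chi(x))\le\frac1{10}$. It is $\iota$-stable. Since $\chi$ is injective on the set where $R\le\frac1{10}$, we have $|S\setminus S_0|\le40KD^2$.

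Let $x\in S_0$. The mean of the conjugates of $\lambda(\chi)/\chi(x)$ is at least $\frac9{10}$, so $\lambda(\chi)\ne0$. If $\lambda(\chi)=\lambda(\chi')$, this mean equals $\sum_yw_y$, where $w_y=w(\chi'(y)/\chi(x))$. Let $s=\sum|w_y|\ge\frac9{10}$. Then
\[
s^2-\tfrac1{10}\le\sum w_y^2\le s\max|w_y| ,
\]
so $\max|w_y|>\frac12$. Hence $|w_y|=1$ for some $y$. The bound on $R'$ shows that the other terms have total size at most $\frac1{20}$. So $w_y=1$, that is $\chi'(y)=\chi(x)$, and $y$ is unique. Set $\sigma x=y$. This map is injective since $\chi$ is injective on $S_0$, and it commutes with $\iota$ by uniqueness.
\end{proof}

From now on assume $\lambda(\chi)=\lambda(\chi')$. For a divisor $\mathfrak d$ of degree 0 supported on $S_0$ we then have
\begin{equation}\label{transfer}
\mathfrak d\in T\iff\sigma\mathfrak d\in T' .
\end{equation}

\begin{proposition}\label{harmonic}
For all but $O(q^{2+o(1)})$ harmonic quadruples $v\in S_0^4$, the quadruple $\sigma v$ is harmonic.
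\end{proposition}

\begin{proof}
Each condition in Definition \ref{adm} is a conjunction of conditions on at most three coordinates. By Lemma \ref{sidon}, and because the fibres of $C^3\to\Pic^3$ are curves, each of these fails for $O(q^2)$ triples. A harmonic quadruple is determined up to two choices by any three coordinates, and $\sigma$ is injective. After discarding $O(q^2)$ quadruples we may therefore assume that $v$ is $T$-admissible and $\sigma v$ is $T'$-admissible.

Let $\Delta\in S_0^{2m}$. Since $\sigma$ commutes with $\iota$, it carries the marked solution for $(v,\Delta)$ to the one for $(\sigma v,\sigma\Delta)$. By (\ref{transfer}) it maps the solutions with coordinates in $S_0$ bijectively onto the solutions, modulo $T'$, with coordinates in $\sigma S_0$. Apply Theorem \ref{parity} (c) on the two sides, with $Z=S\setminus S_0$ and $Z=S\setminus\sigma S_0$. We get
\[
\nu_T(v,\Delta)=\nu_{T'}(\sigma v,\sigma\Delta)
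\]
for all but $o(q^{2m})$ parameters. By Theorem \ref{parity} (a) this forces $\mu_T(v)=\mu_{T'}(\sigma v)$, and Theorem \ref{parity} (b) finishes the proof.
\end{proof}

\subsection{Maps Preserving Harmonic Quadruples}

Write $C$ as $y^2=f$, with $f$ a squarefree binary sextic over $k$. Then $A=\ell(S)$ is the set of points of $\PP^1(k)$ at which $f$ is a square. It has $q/2+O(\sqrt q)$ elements. The map $\sigma$ induces an injection $\phi:\ell(S_0)\to A$, defined almost everywhere on $A$. By Proposition \ref{harmonic} it preserves all but $o(q^3)$ harmonic quadruples. The following is an approximate version of the theorems of von Staudt and Hua \cite{Hu}.

\begin{lemma}\label{staudt}
The map $\phi$ agrees on almost all of $A$ with a semilinear projective transformation of $\PP^1(k)$.
\end{lemma}

\begin{proof}
Choose a point of $\ell(S_0)$ which is the first entry of only $o(q^2)$ exceptional quadruples. Choose coordinates on source and target in which this point and its image are $\infty$. Then
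\begin{equation}\label{jensen}
\phi(x)+\phi(y)=2\,\phi\big(\tfrac{x+y}2\big)
\end{equation}
for all but $o(q^2)$ pairs with $x,y,\frac{x+y}2\in A$.

We use a consequence of Weil's bound for quadratic characters. If $l_1,\dots,l_r$, with $r\le4$, are non-constant affine functions and the polynomials $f\circ l_i$ are pairwise coprime, then $q/2^r+O(\sqrt q)$ elements $z\in k$ have all $l_i(z)$ in $A$. In each application below, coprimality holds for almost all values of the parameters.

\textbf{Step 1:} Additivity. For almost all $(h,x,x')$ with $x,x+h,x',x'+h\in A$, there are $q/16+O(\sqrt q)$ elements $y$ such that $y$, $y+h$, $\frac{x+y+h}2$ and $\frac{x'+y+h}2$ lie in $A$. For almost all of these $(h,x,x',y)$, four instances of (\ref{jensen}) give
\[
\phi(x+h)-\phi(x)=\phi(y+h)-\phi(y)=\phi(x'+h)-\phi(x').
\]
Let $\psi(h)$ be the most frequent value of this difference. Then $\phi(x+h)-\phi(x)=\psi(h)$ for almost all pairs $x,x+h\in A$. For almost all $(h,h')$ there are $q/8+O(\sqrt q)$ elements $x$ with $x,x+h,x+h+h'\in A$. So $\psi(h+h')=\psi(h)+\psi(h')$ for almost all $(h,h')$.

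A map of finite abelian groups with this property agrees almost everywhere with a homomorphism \cite{BLR}. We may thus assume that $\psi$ is additive, and that $\phi-\psi$ is constant on almost all of $A$. The image of $\psi$ has at least $q/2-o(q)$ elements and the characteristic is odd, so $\psi$ is bijective.

\textbf{Step 2:} Multiplicativity. Distinct points $x,x+h,x+h_1,x+h_2$ are harmonic exactly when $2/h=1/h_1+1/h_2$. For almost all $(h_1,h_2)$ there are $q/16+O(\sqrt q)$ such quadruples in $A$. Hence for almost all $(h_1,h_2)$
\[
\psi\Big(\frac{h_1h_2}{h_1+h_2}\Big)=\frac{\psi(h_1)\psi(h_2)}{\psi(h_1)+\psi(h_2)} .
\]
With $z=h_1$ and $u=h_1+h_2$ this reads $\psi(z^2/u)=\psi(z)^2/\psi(u)$. Fix $u\neq0$ for which it holds for almost all $z$, and let $\rho(z)=\psi(uz)/\psi(u)$. Then $\rho(z^2)-\rho(z)^2$ is a quadratic map over the prime field which vanishes almost everywhere. A non-zero quadratic form over $\F_p$ vanishes on a proportion at most $2/p$ of the points, so this map is zero. By polarization $\rho$ is a field automorphism, and $\psi(z)=\psi(u)\rho(z/u)$.
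\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
It remains to show that $\lambda(\chi)=\lambda(\chi')$ implies that $\chi$ and $\chi'$ are conjugate under $\Aut(C)$. Write the transformation of Lemma \ref{staudt} as $z\mapsto Pz^\rho$, with $P\in\mathrm{GL}_2(k)$ and $\rho\in\Aut(k)$. It maps almost all of $A$ into $A$. Being bijective, it also maps almost all of the complement into the complement. So the binary form $(f\circ P)\,f^\rho$ takes square values at almost all points. By Weil's bound it is a square, which means that $f\circ P=c^2f^\rho$ with $c\in k^*$. The transformation therefore lifts to some $\alpha\in\Aut(C)$, and $\alpha x\in\{\sigma x,\iota\sigma x\}$ for almost all $x\in S$.

Thus almost every $x\in S$ lies in the kernel of one of the characters $(\chi'\circ\alpha)\chi^{\pm1}$. Let $d_+,d_-$ be the orders of their restrictions to $G$. By Weil's bound the two kernels contain at most $|S|/d_\pm+2\sqrt q$ points of $S$. Hence
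\[
1/d_++1/d_-\ge1-o(1).
\]
The quotient of the two characters is $\chi^2$, so $d_+d_-\ge n/2K$. Therefore one of $d_\pm$ tends to infinity, and the other equals 1 for large $q$. Replacing $\alpha$ by $\alpha\iota$ if necessary, we get $\chi'\circ\alpha=\chi$ on $G$.
\end{proof}

\subsection{The Spectrum}\label{sub:spectrum}

\subsubsection*{Fields Generated by Eigenvalues}

\begin{proof}[Proof of Corollary \ref{field}]
The number $\lambda(\chi)^2$ is a real element of $\Q(\zeta_d)$. Its conjugates are the $\lambda(\chi^u)^2$ with $u\in(\Z/d)^*/\{\pm1\}$, and these are distinct by Theorem \ref{rigid}. If $n$ is prime, Theorem \ref{rigid} applies to all non-trivial characters. So the $n-1$ eigenvalues $\pm\lambda(\chi)$ are distinct. The remaining eigenvalue $|S|$ exceeds $2\sqrt q$, hence all the others.
\end{proof}

\subsubsection*{Almost All Numbers of Vertices}

We now allow all finite fields and both genera.

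\begin{lemma}\label{typical}
For all $n$ outside a set of density $0$, every jacobian graph on $n$ vertices comes from a curve of genus $2$ over a prime field with $\Aut(C)=\{1,\iota\}$.
\end{lemma}

\begin{proof}
We count the exceptional $n\le x$. Since $n\sim q^2$, only fields with $q=O(\sqrt x)$ occur.

In genus 1, $n$ is the product of $|C(\F_q)|$ with one of $q-1,q,q+1$. This gives $O(\sqrt q)$ values for each $q$, and $O(x^{3/4})$ in total. In genus 2, $n$ lies between $(\sqrt q-1)^4$ and $(\sqrt q+1)^4$, which gives $O(q^{3/2})$ values. There are $O(x^{1/4}/\log x)$ relevant $q$ which are not prime, and they contribute $O(x/\log x)$.

Let $q=p>5$ be prime and $\Aut(C)\ne\{1,\iota\}$. By \cite{Ig}, a geometric automorphism group other than $\Z/2$ and $(\Z/2)^2$ occurs only on finitely many curves and points of the moduli space, of bounded degree. Including twists, this accounts for $O(p)$ curves. If the geometric group is $(\Z/2)^2$, it equals $\Aut(C)$. Then $J$ is isogenous over $\F_p$ to a product of two elliptic curves, which leaves $O(p)$ values of $n$. Summing over $p$ gives $O(x/\log x)$.
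\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L\ge2$ be an integer, and let $l$ denote primes. Consider the following conditions on $n$:

(i) no $l>L$ satisfies $l^2\mid n$;

(ii) $\sum_{l\mid n,\ l>L}1/l\le L^{-1/2}$;

(iii) the largest divisor of $n$ composed of primes $l\le L$ is at most $K$.

\noindent Condition (i) fails on a set of upper density at most $1/L$. The sum in (ii) has mean value at most $1/L$, so (ii) fails on a set of upper density at most $L^{-1/2}$. We choose $K=K(L)$ so that (iii) fails on a set of upper density at most $1/L$.

Let $n$ be large in terms of $L$, satisfy (i)--(iii), and lie outside the exceptional set of Lemma \ref{typical}. Consider a jacobian graph on $n$ vertices. By (ii), at least $(1-L^{-1/2})n$ characters of $G$ are non-trivial on the Sylow $l$-subgroup for each $l>L$ dividing $n$. By (i) and (iii) their kernels have order at most $K$; in particular they are not real. By Theorem \ref{rigid} they give at least $(1-L^{-1/2})n$ distinct eigenvalues. Hence at least $(1-2L^{-1/2})n$ eigenvalues are simple.

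Let $b(n)$ be the largest proportion of multiple eigenvalues in a jacobian graph on $n$ vertices, with $b(n)=0$ if there is no such graph. We have shown that $b(n)\le2L^{-1/2}$ outside a set of upper density at most $3L^{-1/2}$. Letting $L\to\infty$, we see that $\{n\mid b(n)>\eps\}$ has density 0 for every $\eps>0$. A diagonal argument gives a set $\mathcal N$ of density 1 along which $b(n)\to0$.
\end{proof}

\end{document}
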